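\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On Sums of Dense Sets of Primes: A Second Moment Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that if a set $A$ has relative density $\delta>0$ in the primes, then $A+A$ has upper density at least $c\delta/\log(2/\delta)$. This contains a theorem of Chipeniuk and Hamel. The proof is one second moment calculation with a Brun sieve weight, and it assumes only the estimates of Chebyshev and Mertens. A supplementary argument recovers the sharp order $\delta/\log\log(3/\delta)$ of Ramar\'e and Ruzsa.
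\end{abstract}

\section{Introduction}

Many additive properties of the primes are inherited by their subsets of positive relative density. Green \cite{G} found three term progressions in every such subset, and Green and Tao \cite{GT} found progressions of every length, by transferring the problem to dense sets of integers. Chipeniuk and Hamel \cite[Theorem 2]{CH} brought this method to the study of sumsets, with the following result.

\begin{theorem}[Chipeniuk--Hamel]\label{CHthm}
There are absolute constants $C_1,C_2>0$ such that, whenever $A$ has upper relative density $\delta_0\in(0,1)$ in the primes, the upper density of $A+A$ is at least
$$C_1\delta_0e^{-C_2(\log(1/\delta_0))^{2/3}(\log\log(1/\delta_0))^{1/3}}.$$
\end{theorem}

Our purpose is to give an elementary and self-contained proof of Theorem \ref{CHthm}. The argument yields a stronger bound.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that, whenever $A$ has upper relative density $\delta_0\in(0,1]$ in the primes, the upper density of $A+A$ is at least $c\delta_0/\log(2/\delta_0)$.
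\end{theorem}

\begin{remark}
The ratio of $u+\log 2$ to $\exp(u^{2/3}(\log u)^{1/3})$ is bounded for $u>0$, the cube root being the real one. Taking $u=\log(1/\delta_0)$ shows that Theorem \ref{main} implies Theorem \ref{CHthm} for every $\delta_0\in(0,1)$, with $C_2=1$.
\end{remark}

Some loss over $\delta_0$ is unavoidable, as is observed in \cite{CH}. If $m$ is the product of the first $t$ primes, then the primes congruent to $1$ modulo $m$ have relative density $\delta_0=1/\varphi(m)$. Their sums lie in one class modulo $m$, whose density has order $\delta_0/\log\log(3/\delta_0)$.

Several proofs of bounds at least as strong as Theorem \ref{CHthm} are known. The one in \cite{CH} combines Green's restriction and pseudorandomness estimates, a Bohr set decomposition, and a high moment estimate in $\Z_m^*$. Ramar\'e and Ruzsa \cite{RR} had already reached the order of the example above, using Selberg's sieve to pass to an extremal problem about residue classes. Matom\"aki \cite{M} found the asymptotically best constant by transference. For sparser sets, Cui, Li and Xue \cite{CLX} and Zhao \cite{Z} used the circle method. The shortest earlier deduction that we know is Zhao's \cite[Theorem 1.2]{Z}. It gives the bound of Theorem \ref{main}, uniformly in the density, by quoting a sharp restriction theorem for the primes due to Ramar\'e.

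Our proof of Theorem \ref{main} needs no exponential sums, restriction theorem or transference, no information on primes in progressions, and no additive result in $\Z_m^*$. The usual obstacle is the bias of the primes to small moduli, which leads one to split $A$ into residue classes and then to study how those classes add. We keep $A$ whole, and majorize it by a sieve weight which \emph{ignores the primes up to $W$}. Translates of this weight are nearly uncorrelated, so a variance bound finishes the proof. Ignoring the small primes costs a factor $\log W$, and $W$ need only be polynomial in $1/\delta_0$.

Although it is not needed for Theorems \ref{CHthm} and \ref{main}, we also show how to put the small primes back.

\begin{theorem}[Ramar\'e--Ruzsa]\label{sharp}
Theorem \ref{main} holds with $\log\log(3/\delta_0)$ in place of $\log(2/\delta_0)$.
\end{theorem}

The bounds are thus known, and our contribution is the proof. It borrows the following ideas. Replacing one summand by an upper bound sieve is the strategy of \cite{RR}. The weights are Hooley's variant of Brun's \cite{H}, as presented by Ford and Halberstam \cite{FH}. The cutoff $W$ comes from \cite{G,GT}, and replacing a majorant by $1$ through Cauchy--Schwarz and correlation estimates is familiar from \cite{GT,CFZ}. Coprimality to the small primes is also discarded at a logarithmic cost in \cite{CLX}, there after an application of the circle method.

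\section{Preliminaries and an outline of the proof}

We write $\PP_n$ for the set of primes up to $n$, so the upper relative density of $A$ is $\limsup|A\cap\PP_n|/|\PP_n|$. The letter $p$ denotes a prime, $\mu$ is the M\"obius function, $\omega(d)$ counts the distinct prime factors of $d$, and $(a,b)$ is the greatest common divisor. Constants implied by $O$, $\ll$ and $\asymp$ are absolute. The parameter $W\geq2$ is fixed and $n$ is sufficiently large in terms of $W$. An $o(1)$ term tends to zero as $n\to\infty$, uniformly in everything except $W$.

We use Chebyshev's and Mertens' estimates \cite[Theorems 7 and 429]{HW}:
$$|\PP_n|\gg\frac{n}{\log n},\qquad \prod_{p\leq y}\Big(1-\frac1p\Big)\asymp\frac1{\log y}\qquad(n,y\geq2).$$
The second implies that
\begin{equation}\label{mertens}
\sum_{y<p\leq y^2}\frac1p\ll1\qquad(y\geq1).
\end{equation}
The average over a finite set $I$ is denoted by $\E_{x\in I}$. For a periodic function $f$ on $\Z$, we write $\E f$ or $\E_xf(x)$ for its average over a period. By the Chinese remainder theorem, $\E(fg)=\E f\,\E g$ if $f$ and $g$ have coprime periods.

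\bigskip

In Section 3 we construct a weight $\nu\geq0$ of mean $1$ which has size $\log n/\log W$ at large primes, and we bound its pair correlations. In Section 4 we deduce that, for a dense set $B$ of large primes, $\sum_{a\in B}\nu(x-a)$ is close to $|B|$ on average over $x$. Every representation of $x$ in $B+B$ makes a large contribution to this sum, so the representations must be spread over many values of $x$. This proves Theorem \ref{main}. Section 5 contains the supplement which gives Theorem \ref{sharp}.

\section{A majorant for the primes and its pair correlations}

We begin with a finite form of Theorem \ref{main}.

\begin{theorem}\label{finite}
If $0<\delta\leq1$ and $n\geq n_0(\delta)$, then every $A_n\subset\PP_n$ with $|A_n|\geq\delta|\PP_n|$ satisfies
$$|A_n+A_n|\gg\frac{\delta n}{\log(2/\delta)}.$$
\end{theorem}

In the setting of Theorem \ref{main}, this applies to $A_n=A\cap\PP_n$ with $\delta=\delta_0/2$ for infinitely many $n$. Since $A_n+A_n\subset[1,2n]$, Theorem \ref{main} follows.

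Put $z=n^{1/20}$ and $I=\{1,\dots,2n\}$. This section is devoted to the following proposition.

\begin{proposition}\label{majorant}
There are a number $L\asymp\log n/\log W$ and functions $\nu:\Z\to[0,\infty)$ and $s:\Z\to[1,\infty)$ such that

(i) $\nu(p)=L$ for every prime $p>z$;

(ii) for all integers $a$ and $b$,
$$\E_{x\in I}\,\nu(x-a)=1+o(1),\qquad \E_{x\in I}\,\nu(x-a)\nu(x-b)\leq s(a-b)+o(1);$$

(iii) $\sum_{|h|\leq n}\big(s(h)^2-1\big)\ll n/W$.
\end{proposition}

For $j\geq1$ let $P_j$ be the product of the primes $p>W$ with $z^{2^{-j}}<p\leq z^{2^{1-j}}$. On each such block we truncate the inclusion-exclusion formula, and define
$$\theta_j(x)=\sum_{\substack{d\mid(x,P_j)\\ \omega(d)\leq2j}}\mu(d),\qquad M_j=\E\theta_j,\qquad V_j=\prod_{p\mid P_j}\Big(1-\frac1p\Big).$$
For all large $j$ the block is empty and $\theta_j=1$. By (\ref{mertens}), we have $V_j\gg1$ and $\prod_{p\mid P_j}(1+2/p)\ll1$.

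\begin{lemma}\label{block}
We have $\theta_j\geq0$ and $V_j\leq M_j\leq(1+O(4^{-j}))V_j$. Moreover, there is an absolute constant $C\geq1$ such that, for every integer $h$,
$$\E_x\,\theta_j(x)\theta_j(x+h)\leq M_j^2\prod_{p\mid P_j}\Big(1+\frac{C\,(p,h)}{p^2}\Big).$$
\end{lemma}

\begin{proof}
Let $t=t(x)$ be the number of primes dividing $(x,P_j)$. If $t=0$, which happens with density $V_j$, then $\theta_j(x)=1$. Otherwise
$$\theta_j(x)=\sum_{i=0}^{2j}(-1)^i\binom ti=\binom{t-1}{2j},$$
and this lies between $0$ and $4^{-j}3^t$ by the binomial expansion of $(1+2)^t$. Since $\E\,3^t=\prod_{p\mid P_j}(1+2/p)\ll V_j$, the first two claims follow.

Now let $d,e\mid P_j$ and $g=(d,e)$. The integers $x$ with $d\mid x$ and $e\mid x+h$ have density $g/(de)$ if $g\mid h$, and $0$ otherwise. This density equals $1/(de)$ when $g=1$, and it always differs from $1/(de)$ by at most $(g,h)/(de)$. Expanding both terms on the left below, and writing $d=gd'$ and $e=ge'$, we obtain
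$$\E_x\,\theta_j(x)\theta_j(x+h)-M_j^2\leq\sum_{\substack{g\mid P_j\\ g>1}}\frac{(g,h)}{g^2}\sum_{d',e'\mid P_j}\frac1{d'e'}\leq CM_j^2\sum_{\substack{g\mid P_j\\ g>1}}\frac{(g,h)}{g^2},$$
because the inner sum is $O(1)$ and $M_j\gg1$. As $C\leq C^{\omega(g)}$ for $g>1$, this proves the last claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{majorant}]
Let $P=\prod_jP_j=\prod_{W<p\leq z}p$, and set
$$L=\prod_jM_j^{-1},\qquad \nu=L\prod_j\theta_j,\qquad s(h)=\prod_{p\mid P}\Big(1+\frac{C\,(p,h)}{p^2}\Big).$$
Then (i) is immediate. By Lemma \ref{block} and Mertens' estimate, $\nu\geq0$ and $L\asymp\prod_jV_j^{-1}\asymp\log n/\log W$.

The $\theta_j$ have pairwise coprime periods, so $\E\nu=1$ and $\E_x\,\nu(x-a)\nu(x-b)\leq s(a-b)$. To pass to averages over $I$, multiply out the product defining $\nu$. Since $\sum_j2j\cdot2^{1-j}=8$, we get
$$\nu(x)=L\sum_{d\mid P,\ d\leq z^8}\lambda_d1_{d\mid x},\qquad|\lambda_d|\leq1.$$
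Hence each of $\nu(x-a)$ and $\nu(x-a)\nu(x-b)$ is a combination of at most $z^{16}$ indicators of residue classes modulo divisors of $P$, with coefficients $O(L^2)$. The average of such an indicator over $I$ is its density plus $O(1/n)$. The total error is $O(L^2z^{16}/n)=o(1)$, which gives (ii).

For (iii), use $(1+Cu)^2\leq1+3C^2u$ for $0\leq u\leq1$, and $\sum_{h=1}^n(g,h)\leq\sum_{d\mid g}d\cdot n/d=2^{\omega(g)}n$ for $g\mid P$. These give
$$\sum_{h=1}^ns(h)^2\leq\sum_{g\mid P}\frac{(3C^2)^{\omega(g)}}{g^2}\sum_{h=1}^n(g,h)\leq n\prod_{p>W}\Big(1+\frac{6C^2}{p^2}\Big)=n+O(n/W).$$
Finally $s(-h)=s(h)$, and $s(0)^2\ll(\log n)^{2C}\leq n/W$.
\end{proof}

\section{Completion of the proof of Theorem \ref{finite}}

The proposition gives the following variance bound.

\begin{lemma}\label{variance}
For any set $B$ of primes in $(z,n]$, the function $F_B(x)=\sum_{a\in B}(\nu(x-a)-1)$ satisfies
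$$\E_{x\in I}\,F_B(x)^2\ll\frac{n^2}{L^2W}.$$
\end{lemma}

\begin{proof}
By (i) we have $1_B\leq\nu/L$. So (ii) shows that $|B|\leq3n/L$, and that each $h$ has at most $3ns(h)/L^2$ representations as $a-b$ with $a,b\in B$. Expanding the square and using (ii) again,
$$\E_{x\in I}\,F_B(x)^2\leq\sum_{a,b\in B}\big(s(a-b)-1+o(1)\big)\leq\frac{3n}{L^2}\sum_{|h|\leq n}s(h)\big(s(h)-1\big)+o\Big(\frac{n^2}{L^2}\Big).$$
Since $s(s-1)\leq s^2-1$ for $s\geq1$, the lemma follows from (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Take $W=C_0\delta^{-5}$, where $C_0$ is a large absolute constant. Let $B=A_n\cap(z,n]$ and $S=B+B\subset I$. For $n\geq n_0(\delta)$, Chebyshev's estimate gives
$$\alpha:=\frac{L|B|}{n}\gg\frac{\delta}{\log W}.$$
For each $a\in B$ there are at least $|B|$ elements $x\in S$ with $\nu(x-a)=L$, namely those of $a+B$. Therefore, by Cauchy--Schwarz and Lemma \ref{variance},
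\begin{equation}\label{count}
L|B|^2\leq\sum_{x\in S}\sum_{a\in B}\nu(x-a)\leq|B||S|+\sum_{x\in I}|F_B(x)|=|B||S|+O\Big(\frac{n^2}{L\sqrt W}\Big).
\end{equation}
Multiplying by $L/n^2$ gives $\alpha^2\leq\alpha|S|/n+O(W^{-1/2})$. As $\alpha^2\gg W^{-2/5}/(\log W)^2$, the error term is at most $\alpha^2/2$ once $C_0$ is large enough. Hence
\[|A_n+A_n|\geq|S|\geq\frac{\alpha n}{2}\gg\frac{\delta n}{\log(2/\delta)}.\qedhere\]
\end{proof}

Theorems \ref{CHthm} and \ref{main} are now proved.

\section{Coprime differences in $\Z_m$ and the sharp order}

To prove Theorem \ref{sharp} we retain in (\ref{count}) the information that $x-a$ has no small prime factor. The resulting count is controlled by the next proposition, which plays the role of \cite[Theorem 3]{RR} (see also \cite[Lemma 5.1]{Z}). For $f\geq0$ on $\Z_m=\Z/m\Z$, write $\|f\|_q=(\E f^q)^{1/q}$.

\begin{proposition}\label{local}
Let $m$ be squarefree, let $k\geq2$ be an integer, and put $q=k/(k-1)$. For all $f,g:\Z_m\to[0,\infty)$,
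$$\frac1{m^2}\sum_{\substack{x,y\in\Z_m\\ (x-y,m)=1}}f(x)g(y)\leq\|f\|_q\|g\|_q\prod_{p\mid m,\ p>k}\Big(1-\frac1p\Big).$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{sharp}]
Keep the notation of Section 4, enlarging $C_0$ as needed, and let $m=\prod_{p\leq W}p$. Since $m$ is fixed and coprime to $P$, the proof of Proposition \ref{majorant}(ii) also applies to averages over $I_r=\{x\in I:x\equiv r\pmod m\}$, with $O(m/n)$ in place of $O(1/n)$. Hence Lemma \ref{variance} holds for averages over $I_r$ as well. For each $r\in\Z_m$, apply it to $B_r=\{a\in B:(r-a,m)=1\}$. All elements of $B$ are coprime to $m$, so as in (\ref{count}),
$$L|B|^2\leq\sum_{r\in\Z_m}\ \sum_{x\in S\cap I_r}\ \sum_{a\in B_r}\nu(x-a)=T+O\Big(\frac{n^2}{L\sqrt W}\Big),$$
where $T$ counts the pairs $x\in S$, $a\in B$ with $(x-a,m)=1$. As before, this gives $T\geq L|B|^2/2$.

Define $f(r)=m|S\cap I_r|/|S|$ and $g(r)=m|B\cap I_r|/|B|$, both of mean $1$. From $|S|\geq\alpha n/2$ we get $f\ll1/\alpha$. From $1_B\leq\nu/L$ and (ii) on $I_r$ we get $g\ll1/\alpha$. Thus $f,g\leq W$. With $k=\lceil\log W\rceil$ it follows that $\|f\|_q,\|g\|_q\leq W^{1/k}\leq e$, and Proposition \ref{local} gives
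$$\frac{L|B|}{2|S|}\leq\frac{T}{|B||S|}\leq e^2\prod_{k<p\leq W}\Big(1-\frac1p\Big)\ll\frac{\log\log W}{\log W}.$$
Since $L|B|\gg\delta n/\log W$, we conclude that $|S|\gg\delta n/\log\log(3/\delta)$. The passage to upper density is the same as in Section 3.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
We use the product argument familiar from hypercontractivity \cite{B}. Suppose the inequality holds for coprime $m_1$ and $m_2$, and identify $\Z_{m_1m_2}$ with $\Z_{m_1}\times\Z_{m_2}$. Apply it in the second coordinate, and then in the first to the functions $x_1\mapsto\|f(x_1,\cdot)\|_q$ and $y_1\mapsto\|g(y_1,\cdot)\|_q$. This proves it for $m_1m_2$.

We may therefore assume that $m=p$ and, by scaling, that $\E f=\E g=1$. The left side is then $1-\E(fg)/p$, and $N:=\|f\|_q\|g\|_q\geq1$. This settles the case $p\leq k$. For $p>k$ we must show that
\begin{equation}\label{oneprime}
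1-\E(fg)\leq(p-1)(N-1).
\end{equation}

Let $\eta(u)=u\log u-u+1\geq0$, with $0\log0=0$. We claim that
\begin{equation}\label{young}
(u-1)(1-v)\leq\eta(u)+\eta(v)\qquad(u,v\geq0).
\end{equation}
By symmetry we need only consider $v\leq1\leq u$. Put $y=1-v$. Young's inequality $uy\leq u\log u-u+e^y$ gives $(u-1)y\leq\eta(u)+e^y-1-y$, and
$$e^y-1-y=\sum_{i\geq2}\frac{y^i}{i!}\leq\sum_{i\geq2}\frac{y^i}{i(i-1)}=\eta(v),$$
which proves the claim.

Jensen's inequality for the probability density $f$ gives $(q-1)\E(f\log f)\leq\log\E f^q$, that is, $\E(f\log f)\leq k\log\|f\|_q$. The same holds for $g$. Averaging (\ref{young}) with $u=f(x)$ and $v=g(x)$, we find
$$1-\E(fg)\leq\E(f\log f)+\E(g\log g)\leq k\log N\leq(p-1)(N-1),$$
which is (\ref{oneprime}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} A. Bonami, \'Etude des coefficients de Fourier des fonctions de $L^p(G)$, \emph{Ann. Inst. Fourier} 20 (1970), 335--402.

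\bibitem{CH} K. Chipeniuk and M. Hamel, On sums of sets of primes with positive relative density, \emph{J. London Math. Soc.} (2) 83 (2011), 673--690; arXiv:0912.4910.

\bibitem{CFZ} D. Conlon, J. Fox and Y. Zhao, A relative Szemer\'edi theorem, \emph{Geom. Funct. Anal.} 25 (2015), 733--762.

\bibitem{CLX} Z. Cui, H. Li and B. Xue, On sums of sparse prime subsets, arXiv:1206.2473.

\bibitem{FH} K. Ford and H. Halberstam, The Brun--Hooley sieve, \emph{J. Number Theory} 81 (2000), 335--350.

\bibitem{G} B. Green, Roth's theorem in the primes, \emph{Ann. of Math.} 161 (2005), 1609--1636.

\bibitem{GT} B. Green and T. Tao, The primes contain arbitrarily long arithmetic progressions, \emph{Ann. of Math.} 167 (2008), 481--547.

\bibitem{HW} G. H. Hardy and E. M. Wright, \emph{An Introduction to the Theory of Numbers}, 5th ed., Oxford University Press, 1979.

\bibitem{H} C. Hooley, On an almost pure sieve, \emph{Acta Arith.} 66 (1994), 359--368.

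\bibitem{M} K. Matom\"aki, Sums of positive density subsets of the primes, \emph{Acta Arith.} 159 (2013), 201--225.

\bibitem{RR} O. Ramar\'e and I. Z. Ruzsa, Additive properties of dense subsets of sifted sequences, \emph{J. Th\'eor. Nombres Bordeaux} 13 (2001), 559--581.

\bibitem{Z} G. Zhao, On sums of finite subsets of the primes, arXiv:2503.03402.

\end{thebibliography}

\end{document}
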